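# Weight zero trees for every quiver: a positive rule for Kac–Moody root multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tiered trees compute the Kac polynomials of a special family of quivers, and those of weight zero count root multiplicities. We give a tree rule for every loop-free quiver and every indivisible dimension vector. It yields a cancellation-free formula for the multiplicity of every indivisible root of every symmetric Kac–Moody algebra, and it places these multiplicities in #P. In rank two we obtain a simpler formula that covers all imaginary roots and all symmetrizable types. There the multiplicities count primitive necklaces whose consecutive run lengths have bounded ratio.

## 1. Introduction

### 1.1 The problem and previous results

Let $Q$ be a quiver without loops on the vertices $1,\dots,n$, with $n_{ij}$ edges between $i$ and $j$. The Kac polynomial $A_\alpha(q)$ counts its absolutely indecomposable $\mathbb F_q$-representations of dimension $\alpha$. Its coefficients are nonnegative [CV, HLR]. Its constant term is the multiplicity $\operatorname{mult}\alpha$ in the Kac–Moody algebra with Cartan matrix $(2\delta_{ij}-n_{ij})$ [CV, Ha]. What do these numbers count?

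For supernova quivers, Gunnells, Letellier and Rodriguez-Villegas showed that the coefficients count spanning trees by external activity [GLR]. This is the origin of the weighted tiered trees of Dugan, Glennon, Gunnells and Steingrímsson [DGGS]; see [DILRV, HT] for later developments. The weight zero trees of [DGGS], which are counted by Eulerian numbers and by nonambiguous trees, therefore compute root multiplicities.

For general quivers, no combinatorial rule was known even for the constant term. Understanding these multiplicities is an old problem in Lie theory [CFL]. The best previous results I know are the following.

- The formula of Berman–Moody [BM] and Peterson's recursion [K] are exact, but involve cancellation or division.
- Multiplicities count standard Lyndon words [LR] or stable components of Lusztig's nilpotent variety [CV]. Neither set has a known combinatorial description in general [T].
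- If some coordinate of $\alpha$ equals $1$, then $\operatorname{mult}\alpha$ is a weight multiplicity, and crystals apply.
- In rank two, Kang–Lee–Lee [KLL] give a signed sum over Dyck paths. Tingley [T] gives positive upper bounds and notes the difficulty of making them exact. Chan–Tingley [CT] carry his method to rank three.

### 1.2 The rule

Fix an indivisible $\alpha\in\mathbb N^n$. Write $|\cdot|$ for the sum of coordinates, and put $N=|\alpha|$. Let $\Gamma$ be the lattice with basis $e_{ik}$, where $1\le i\le n$ is a *colour* and $1\le k\le N$ is a *tier*. Let $\Gamma^+$ be its positive orthant. Treating out-of-range coordinates as zero, define
$$\chi(c,d)=\sum_{i,k}(c_{ik}+c_{i,k+1})d_{ik}-\sum_{i<j}n_{ij}\sum_k\big(c_{jk}d_{ik}+c_{i,k+1}d_{jk}\big),\qquad \omega(c,d)=\chi(c,d)-\chi(d,c).$$

Let $\epsilon>0$ be a sufficiently small transcendental number. Define linear forms on $\Gamma$ by
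$$\lambda(e_{ik})=\epsilon^i-\epsilon^{nk+i},\qquad \theta_c(d)=|c|\lambda(d)-|d|\lambda(c).$$
The rule only tests the signs of finitely many polynomials in $\epsilon$, and each sign is that of the lowest nonzero coefficient.

For any quiver, $\langle\ ,\ \rangle$ denotes its Euler form. A dimension vector is a *Schur root* if it admits a *brick*, meaning a representation with only scalar endomorphisms. For acyclic quivers this is a numerical condition [S]. For $0\le e\le d$, write $e\hookrightarrow d$ if $e=d$ or if $\langle e',d-e\rangle\ge0$ for all $e'\hookrightarrow e$. Then $d$ is a Schur root exactly when $\langle e,d\rangle>\langle d,e\rangle$ for all $e\hookrightarrow d$ other than $0$ and $d$.

A **tree** is an isomorphism class of unordered rooted trees in which every internal vertex has at least two children and every leaf carries a label $e_{ik}$. Its *class* $c(T)$ is the sum of its labels. Its *branches* $T_1,\dots,T_r$ are the subtrees at the children of the root.

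Define an integer $D(T)$ recursively, starting from $D=0$ for a leaf. If $T$ is not a leaf, form a quiver $Q_T$ with dimension vector $d_T$ as follows.

- Each isomorphism class of branches with $D=0$ gives one vertex, whose dimension is the number of such branches.
- Every other branch gives its own vertex, of dimension $1$.
- There are $\max(\omega(c(T_a),c(T_b)),0)$ arrows from the vertex of $T_b$ to the vertex of $T_a$.

Now put
$$D(T)=\sum_jD(T_j)+1-\langle d_T,d_T\rangle,\qquad w(T)=\tfrac12\big(1-\chi(c(T),c(T))-D(T)\big).$$
We call $w(T)$ the **weight** of $T$.

Let $\theta$ be a real linear form vanishing on $c=c(T)$. The tree $T$ is **$\theta$-admissible** if it is a leaf, or if both of the following hold.

1. For some $t>0$, the form $\theta'=\theta+t\,\omega(\cdot,c)$ vanishes on every $c(T_j)$, and every $T_j$ is $\theta'$-admissible.
2. The vector $d_T$ is a Schur root of $Q_T$.

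Let $C_\alpha$ be the set of $c\in\Gamma^+$ that are nonzero in tier $1$ and satisfy $\sum_kc_{ik}=\alpha_i$ for all $i$. Let $\mathcal T_\alpha$ be the set of trees $T$ with $c(T)\in C_\alpha$ that are $\theta_{c(T)}$-admissible.

**Theorem A.** *For every loop-free quiver and every indivisible $\alpha$, all trees in $\mathcal T_\alpha$ have nonnegative weight, and*
$$\operatorname{mult}\alpha=A_\alpha(0)=\#\{T\in\mathcal T_\alpha: w(T)=0\}.$$
*As a function of $(n_{ij})$ and indivisible $\alpha$, written in unary, $\operatorname{mult}\alpha$ is in* #P.

This applies, for instance, to $E_{10}$ and to the Feingold–Frenkel algebra at every level. The whole polynomial is obtained by decorating the same trees, as defined in §4.

**Theorem B.** *Under the same hypotheses, $A_\alpha(q)=\sum_Pq^{w(P)}$, where $P$ runs over the decorations of the trees in $\mathcal T_\alpha$.*

**Example.** Take two vertices joined by three edges, and $\alpha=(2,3)$. The weight zero trees are
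$$\{e_{21},e_{21},e_{21},e_{12},e_{12}\}\qquad\text{and}\qquad\{e_{21},e_{21},\{\{e_{12},e_{22}\},e_{13}\}\},$$
with $D=6$ and $D=3$. Thus $\operatorname{mult}\alpha=2$. Their decorations give the known polynomial
$$A_\alpha(q)=(1+q+3q^2+3q^3+3q^4+q^5+q^6)+(1+q)(1+q+q^2).$$

### 1.3 Rank two

Consider the Cartan matrix $\begin{pmatrix}2&-r\\-s&2\end{pmatrix}$ with $rs\ge4$. Its simple reflections act on the root lattice by $\sigma_1(A,B)=(rB-A,B)$ and $\sigma_2(A,B)=(A,sA-B)$. Put
$$\kappa=\tfrac12\big(rs+\sqrt{rs(rs-4)}\big),\qquad \xi=\kappa/r,\qquad \eta=\kappa/s.$$

**Theorem C.** *Suppose $A,B\ge1$ and $(A,B)$ is not a real root. Then $\operatorname{mult}(A,B)$ is the number of primitive necklaces*
$$1^{a_1}2^{b_1}\cdots1^{a_m}2^{b_m}\qquad\Big(a_k,b_k\ge1,\quad \sum a_k=A,\quad \sum b_k=B\Big)$$
*such that $b_k\le\xi a_k$ and $a_{k+1}\le\eta b_k$ for all $k\in\mathbb Z/m$.*

For $r=s=3$, the condition says that no run is more than $(3+\sqrt5)/2$ times as long as the preceding run. Four of the five necklaces of content $(4,3)$ satisfy it, as do $16$ of the $25$ primitive necklaces of content $(5,5)$. These are the known multiplicities. Without the inequalities, the count is Witt's formula for the free Lie algebra. In the symmetric case, Tingley [T] imposed the same inequality on Dyck paths and obtained an upper bound.

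### 1.4 Scope and sources

Divisible roots in rank at least three are not covered. The decorations in Theorem B are cohomology classes, so I claim a purely combinatorial rule only for the constant term.

The proofs of Theorems A and B use Nakajima's graded quiver varieties [N], the mutation sequence of Geiss–Leclerc–Schröer [GLS], and attractor flows [KS, AB]. Bousseau [Bo] used such flows to compute Betti numbers of moduli of sheaves on $\mathbb P^2$. The proof of Theorem C is independent of the rest. It uses the reflection of Bousquet-Mélou and Eriksson from the theory of lecture hall partitions [BE].

## 2. Tools

Put $q=y^2$. We use series in the symbols $x^c$, for $c\in\Gamma^+$, with coefficients in $\mathbb Q(y)$ and multiplication
$$x^cx^d=y^{\omega(c,d)}x^{c+d}.$$
We discard terms of degree $|c|>N$.

Given a real linear form $\theta$, a series $g$ with constant term $1$ factors uniquely as
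$$g=g_{\theta>0}\;g_\theta\;g_{\theta<0}.$$
Here each factor has constant term $1$, and its other terms lie in $\theta>0$, $\theta=0$ and $\theta<0$ respectively. This follows by induction on degree. Uniqueness gives
$$g_{\theta+t\zeta}=(g_\theta)_\zeta\quad\text{for any linear form $\zeta$ and small }t>0.\tag{1}$$

For $m\in\mathbb Z$, define
$$E_m(x)=\prod_{l\ge0}(1+y^{m-1-2l}x)\quad(m\text{ even}),\qquad E_m(x)=\prod_{l\ge0}(1-y^{m-1-2l}x)^{-1}\quad(m\text{ odd}).$$
Then $E_m(y^2x)=E_{m+2}(x)$, and Euler's identities read
$$E_0(x)=\sum_u\frac{y^{u^2}x^u}{|GL_u(\mathbb F_q)|},\qquad E_1(x)=\sum_u\frac{q^{u^2}x^u}{|GL_u(\mathbb F_q)|}.$$

Call a pair $(\theta,c)$ *regular* if $\theta(c)=0$ and every $d\in\Gamma$ with $\theta(d)=\omega(d,c)=0$ is proportional to $c$. Write $\theta_t=\theta+t\,\omega(\cdot,c)$.

A representation is $\theta$-semistable if $\theta$ vanishes on its dimension vector and is $\le0$ on those of its subrepresentations. It is $\theta$-stable if the inequality is strict for proper nonzero subrepresentations. A representation of dimension $d$ is *canonically stable* if $\langle e,d\rangle>\langle d,e\rangle$ whenever $e$ is the dimension of a proper nonzero subrepresentation.

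We use four known results.

**(R1)** [CV, including Nakajima's appendix]. Let $\alpha$ be indivisible and $p=1-\langle\alpha,\alpha\rangle$. Let $\mathcal M$ be the moduli space of $\alpha$-dimensional modules over the preprojective algebra that are stable for a generic stability. It is empty or smooth symplectic of dimension $2p$. In large characteristic, $|\mathcal M(\mathbb F_q)|=q^pA_\alpha(q)$. Moreover $A_\alpha(0)=\operatorname{mult}\alpha$.

**(R2)** [S]. For an acyclic quiver, $d$ is a Schur root if and only if it admits a canonically stable representation. For $k\ge2$, the vector $kd$ is a Schur root if and only if $d$ is one and $\langle d,d\rangle<0$.

**(R3)** [MR; for quivers with loops see also DM]. For any quiver $Q'$, put
$$\mathcal A=\sum_dy^{\langle d,d\rangle}\frac{|\mathrm{Rep}_d(\mathbb F_q)|}{|GL_d(\mathbb F_q)|}z^d,\qquad z^dz^e=y^{\langle d,e\rangle-\langle e,d\rangle}z^{d+e}.$$
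If the Euler form is symmetric on $\ker\zeta$, then
$$\mathcal A_\zeta=\prod_{d,m}E_m(z^d)^{h(d,m)},\qquad h(d,m)=\dim IH_c^{m+\delta}(M_d).$$
Here $d$ runs over the dimensions of $\zeta$-stable complex representations. The semistable moduli space $M_d$ is irreducible of dimension $\delta=1-\langle d,d\rangle$. In particular, $h(d,m)=0$ for $m>\delta$, and $h(d,\delta)=1$.

**(R4)** [GHKK; in the quantum setting, DM and Mou]. *Mutating* a basis of $\Gamma$ at a member $b\in\Gamma^+$ replaces $b$ by $-b$, and every other member $b'$ by $b'+\max(\omega(b',b),0)\,b$. Every vector obtained in this way from the standard basis lies in $\pm\Gamma^+$. This property is called sign coherence.

Suppose that mutations at $b_1,\dots,b_L$ lead from the standard basis to a basis contained in $-\Gamma^+$. Then they define a path from the positive to the negative chamber of the quantum cluster scattering diagram, with total product $g=E_0(x^{b_1})\cdots E_0(x^{b_L})$. The wall functions of this diagram are the series $g_\theta$, and its only incoming walls are the initial ones. Explicitly, for regular $(\theta,c)$ and $t\gg0$,
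$$g_{\theta_t}=\begin{cases}E_0(x^{e_{ik}})&\text{if $c$ is a multiple of }e_{ik},\\ 1&\text{otherwise.}\end{cases}\tag{2}$$

## 3. Kac polynomials from a cluster scattering diagram

Put $[k,l]_i=e_{ik}+\dots+e_{il}$ for $k\le l$. List these vectors as $b_1,\dots,b_L$, in lexicographic order of $(k,i,l)$. From now on,
$$g=E_0(x^{b_1})\cdots E_0(x^{b_L}).$$

**Lemma 1.** *The series $g$ satisfies (2).*

*Proof.* We check the hypothesis of (R4). At the start of stage $(k,i)$, assume inductively that the basis contains every $e_{jp}$ with $(p,j)\ge(k,i)$. Let $b=[k,l]_i$, and let $b(p)$ be its coordinate in tier $p$. Then
$$\omega(e_{jp},b)=\begin{cases}n_{ij}\,(b(p+1)-b(p))&j>i,\\ n_{ij}\,(b(p)-b(p-1))&j<i,\\ b(p-1)-b(p+1)&j=i.\end{cases}$$
For $(p,j)>(k,i)$, the first two expressions are $\le0$. So the vectors $e_{jp}$ of other colours do not change during this stage. The third expression equals $1$ for $p\in\{l,l+1\}$, and $0$ otherwise.

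By induction on $l$, mutating at $[k,k]_i,\dots,[k,l]_i$ turns $e_{ik},\dots,e_{iN}$ into
$$e_{i,k+1},\dots,e_{il},\quad-[k,l]_i,\quad[k,l+1]_i,\quad e_{i,l+2},\dots,e_{iN}.$$
The stage therefore ends with $e_{i,k+1},\dots,e_{iN}$ and $-[k,N]_i$. Later mutations never change the coefficient $-1$ of $e_{ik}$ in this last vector. By sign coherence, it stays in $-\Gamma^+$. ∎

A *graded module* of class $c$ consists of vector spaces $V_{ik}$ of dimension $c_{ik}$, together with maps
$$X_a:V_{jk}\to V_{ik},\qquad Y_a:V_{i,k+1}\to V_{jk}$$
for each edge $a$ joining $i<j$. They must satisfy the preprojective relations $\sum_a[X_a,Y_a]=0$, as maps $V_{i,k+1}\to V_{ik}$. Let $R_c$ be the variety of such data on fixed spaces, and let $G_c=\prod GL(V_{ik})$.

**Lemma 2.** *The coefficient of $x^c$ in $g$ is $y^{\chi(c,c)}|R_c(\mathbb F_q)|/|G_c(\mathbb F_q)|$.*

*Proof.* For fixed $X$, the relations are a linear map in $Y$. The kernel of its transpose consists of the tuples $Z:V_{ik}\to V_{i,k+1}$ that commute with $X$. Hence
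$$|R_c|=q^{d_Y-d_Z}\,\#\{(X,Z):XZ=ZX\},$$
where $d_Y$ and $d_Z$ are the dimensions of the spaces of all $Y$ and all $Z$.

The tuple $Z$ makes each colour $i$ into a representation $M_i$ of the quiver $1\to2\to\dots\to N$. Each $X_a$ is then a homomorphism $M_j\to M_i$. Using the Euler form of this linear quiver, put
$$\chi'(c,d)=\sum_i\langle c_i,d_i\rangle-\sum_{i<j}n_{ij}\langle c_j,d_i\rangle.$$
Direct comparison shows that $\chi'$ has antisymmetrization $\omega$, and that $\chi'(c,c)=\chi(c,c)+2(d_Y-d_Z)$. The expression in the lemma therefore equals
$$y^{\chi'(c,c)}\sum_{(M_i)}\frac{q^{\sum_{i<j}n_{ij}\dim\operatorname{Hom}(M_j,M_i)}}{\prod_i|\operatorname{Aut}M_i|},\tag{3}$$
where the sum is over isomorphism classes.

Decompose the $M_i$ into interval modules, with $b_s$ occurring $u_s$ times. We have $\operatorname{Hom}([k,l],[k',l'])=0$ unless $k'\le k\le l'\le l$. We also have $\operatorname{Ext}^1([k,l],[k',l'])=0$ when $k\ge k'$. Consequently the homomorphisms from $b_s$ to $b_{s'}$ contribute $1$ to the fraction in (3) if $s<s'$. They contribute $q^{-u_su_{s'}\chi'(b_s,b_{s'})}$ if $s>s'$. So (3) is
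$$\sum_{\sum u_sb_s=c}y^{\sum_{s<s'}u_su_{s'}\omega(b_s,b_{s'})}\prod_s\frac{y^{u_s^2}}{|GL_{u_s}(\mathbb F_q)|},$$
which is the coefficient of $x^c$ in $g$. ∎

The numbers $\lambda(e_{ik})$ are linearly independent over $\mathbb Q$. For $c\in C_\alpha$, the kernel of $\theta_c$ in $\Gamma$ is therefore $\mathbb Zc$. Define $\Omega_c(y)$ by
$$g_{\theta_c}=1+\frac{\Omega_c(y)}{y-y^{-1}}\,x^c.$$

**Proposition 3.** *We have $y^{1-\chi(c,c)}\Omega_c(y)=|F_c(\mathbb F_q)|$ for a variety $F_c$ that is empty or smooth projective of pure dimension $1-\chi(c,c)$. Moreover,*
$$A_\alpha(q)=\sum_{c\in C_\alpha}y^{1-\chi(c,c)}\Omega_c(y).$$

*Proof.* Write $\theta=\theta_c$, and note that $\theta(e_{i,k+1})>\theta(e_{ik})$.

*Step 1: counting extensions.* Let $M'$ and $M''$ be graded modules of classes $c'$ and $c''$. Extensions of $M''$ by $M'$ are computed by the usual complex $C^0\to C^1\to C^2$. Its terms are sums of spaces of linear maps from $M''$ to $M'$, indexed by vertices, arrows and relations respectively. Its Euler characteristic is $\chi(c'',c')$. The trace pairing identifies the dual of $\operatorname{coker}(C^1\to C^2)$ with the space of module maps $M'\to M''$ that raise the tier by one.

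Suppose that $\theta\ge0$ on all quotients of $M'$, and $\theta\le0$ on all submodules of $M''$. A nonzero map of this kind would satisfy $0\ge\theta(\text{image})>\theta(\text{coimage})\ge0$, which is impossible. So $C^1\to C^2$ is onto, and the number of cocycles divided by $|C^0|$ is $q^{-\chi(c'',c')}$. With the normalization of Lemma 2, forming these extensions corresponds to the product $x^{c'}x^{c''}$.

Every module has a unique Harder–Narasimhan filtration with three successive pieces, of positive, zero and negative slopes. Apply the preceding count twice, and use uniqueness of the factorization of $g$. This shows that $g_\theta$ is given by the formula of Lemma 2, restricted to semistable modules.

In class $c$, semistable modules are stable. Let $F_c$ be their moduli space. It is projective because the graded quiver is acyclic. It is smooth of dimension $1-\chi(c,c)$, by the surjectivity above with $M'=M''$. The coefficient of $x^c$ in $g_\theta$ is $y^{\chi(c,c)}|F_c(\mathbb F_q)|/(q-1)$. This proves the first claim.

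*Step 2: localization.* On ungraded dimension vectors, put $\bar\theta(\beta)=\sum_i(N\beta_i-|\beta|\alpha_i)\epsilon^i$. Since $\alpha$ is indivisible, $\bar\theta(\beta)\ne0$ for $0<\beta<\alpha$. If $0<d<c$ lies over $\beta$, then $\theta_c(d)$ has the sign of $\bar\theta(\beta)$. The maximal destabilizing submodule of a graded module is graded, by uniqueness. Thus $\theta_c$-stability of a graded module is equivalent to $\bar\theta$-stability of the underlying module.

Form $\mathcal M$ using $\bar\theta$, and let $\mathbb G_m$ act by scaling $Y$. A fixed point has a grading, unique up to shift. Its occupied tiers form an interval, because the module is indecomposable. Hence the fixed locus is $\bigsqcup_{c\in C_\alpha}F_c$.

The variety $\mathcal M$ is projective over an affine variety with nonnegatively graded coordinate ring. So every orbit has a limit as the scalar tends to $0$. The symplectic form pairs the tangent weights $m$ and $1-m$, so exactly $p$ weights are positive at each fixed point. The Białynicki-Birula decomposition gives
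$$|\mathcal M(\mathbb F_q)|=q^p\sum_c|F_c(\mathbb F_q)|.$$
Now apply (R1). ∎

## 4. Decorated trees and the proof of Theorem B

Let $(\theta,c)$ be regular. The lattice $\Gamma\cap\ker\theta_t$ meets $\ker\omega(\cdot,c)$ in rank one, so its rank is at most two. If its rank is two, then $\omega$ is nondegenerate on it. In either case, $(\theta_t,\beta)$ is regular for every nonzero $\beta$ in this lattice.

Define *decorated $\theta$-trees* of class $c$, and their degrees, recursively. A leaf is a decorated tree of degree $0$. Any other decorated tree $P$ consists of the following data.

1. A number $t>0$ and a multiset $\{P_1,\dots,P_r\}$ of decorated $\theta_t$-trees. Their classes must lie in $\ker\theta_t$, sum to $c$, and not all be proportional.
2. An element of a fixed basis of $IH_c^{m+\delta}(M_{d'})$, for some $m$, where $M_{d'}$ is defined as follows.

Let $Q'$ have one vertex for each distinct $P_j$. Give it arrows according to $\omega$, as in §1.2, and one loop at each vertex of odd degree. Let $d'$ record the multiplicities. We require that $d'$ admit a canonically stable representation. Then $M_{d'}$ is the corresponding semistable moduli space, of dimension $\delta=1-\langle d',d'\rangle$.

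Set
$$\deg P=m+\sum_{j=1}^r2\lfloor\deg P_j/2\rfloor,\qquad w(P)=\tfrac12\big(1-\chi(c,c)-\deg P\big).$$

Let $f(\theta,c)$ denote $g_{\theta_t}$ for small $t>0$. It is supported on the ray of $c$, and it depends on $c$ only through that ray.

**Proposition 4.** *For regular $(\theta,c)$,*
$$f(\theta,c)=\prod_PE_{\deg P}(x^{c(P)}),$$
*where $P$ runs over the decorated $\theta$-trees with class on the ray of $c$.*

*Proof.* We prove the formula modulo terms of degree greater than $\ell$, by induction on $\ell$.

For only finitely many $t>0$ does $\ker\theta_t$ contain a positive class of degree $\le\ell$ off the ray of $c$. Between these values, $g_{\theta_t}$ is constant. For $t\gg0$, Lemma 1 says that it is the contribution of the leaves. We now decrease $t$ through one of the exceptional values, and write $\theta'=\theta_t$.

Factor $g_{\theta'}$ into series supported on rays. Place the ray of $\beta$ to the left of the ray of $\beta'$ when $\omega(\beta,\beta')>0$. By (1), the factor on the ray of $\beta$ is
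$$(g_{\theta'})_{\omega(\cdot,\beta)}=f(\theta',\beta).$$
Also by (1), the series for slightly smaller $t$ is $(g_{\theta'})_\zeta$, where $\zeta=-\omega(\cdot,c)$.

Terms of degree $\ell$ are central in our truncation, so those off the ray of $c$ do not affect $(g_{\theta'})_\zeta$. We may therefore replace every $f(\theta',\beta)$ by the asserted product. For the other rays this uses induction on $\ell$. For the ray of $c$ it uses downward induction on the exceptional values of $t$.

Form the quiver $Q'$ on all decorated trees occurring in these products. It has no oriented cycles other than its loops. By Euler's identities, its series $\mathcal A$ is $\prod_PE_{\deg P\bmod2}(z_P)$, with targets of arrows placed before sources. The substitution
$$z_P\mapsto y^{2\lfloor\deg P/2\rfloor}x^{c(P)}$$
is a ring homomorphism. It carries $\mathcal A$ to our ordered product, and it respects the factorization with respect to $\zeta$ and its pullback.

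A dimension vector killed by the pullback of $\zeta$ maps to a multiple of $c$. So the Euler form is symmetric on such vectors, and $\zeta$-stability for them is canonical stability. Apply (R3). A stable dimension vector supported only on vertices in the ray of $c$ is a unit vector, and it reproduces an existing factor. The remaining factors are exactly those indexed by decorated trees whose root has parameter $\theta'$. ∎

For $c\in C_\alpha$, the pair $(\theta_c,c)$ is regular and $f(\theta_c,c)=g_{\theta_c}$. Hence
$$\Omega_c(y)=\sum_{c(P)=c}y^{\deg P}.$$
By Proposition 3 and Poincaré duality, $\Omega_c(y)=\Omega_c(y^{-1})$. Therefore
$$A_\alpha(q)=\sum_{c\in C_\alpha}\ \sum_{c(P)=c}q^{w(P)}.\tag{4}$$
The left side is a polynomial, so every $w(P)$ is nonnegative. Lemma 5 below shows that the tree underlying $P$ belongs to $\mathcal T_\alpha$. This proves Theorem B.

## 5. Proof of Theorem A

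We must remove the cohomology from the weight zero part of (4).

To *split* a vertex of dimension $u$ in a quiver, replace it by $u$ vertices of dimension $1$. Each inherits all arrows to and from the other vertices, and any loop is discarded. Splitting has two properties.

- **(S1)** Splitting a loopless vertex lowers $\langle d,d\rangle$ by $u^2-u$. It takes Schur roots to Schur roots, because after choosing a basis it only restricts the possible endomorphisms.
- **(S2)** Splitting a vertex with one loop raises $\langle d,d\rangle$ by $u$. It does not affect the existence of a brick or of a canonically stable representation. Indeed, both conditions are open, and a general loop has distinct eigenvalues. In an eigenbasis, the original and split representations have the same endomorphisms and subrepresentations.

Schur roots satisfy $\langle d,d\rangle\le1$, so admissible trees have $D\ge0$. The quiver $Q_T$ of an admissible tree must have an arrow, so its branch classes are not all proportional.

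Call a tree *reduced* if no vertex has two isomorphic branches with $D\ge2$. Throughout this section, $(\theta,c)$ is regular.

**Lemma 5.**

1. *The tree $T$ underlying a decorated $\theta$-tree $P$ is $\theta$-admissible, and $\deg P\le D(T)$.*
2. *An admissible tree with $D=0$ has exactly one decoration, and that decoration has degree $0$.*
3. *A reduced admissible tree $T$ has exactly one decoration of degree $D(T)$.*

*Proof.* We use simultaneous induction, the case of a leaf being clear. Suppose decorations $P_j$ of the branches are given. Let $(Q'',d'')$ be obtained from $(Q',d')$ by splitting all looped vertices. By (S2) and (R2), the root can be decorated exactly when $d''$ is a Schur root. By (R3), the largest resulting degree is
$$\sum_j\deg P_j+1-\langle d'',d''\rangle,\tag{5}$$
and it is attained exactly once.

By part 2 for the branches, those with $D=0$ are grouped in the same way in $Q''$ and in $Q_T$. Hence $Q_T$ is obtained from $Q''$ by further splitting of loopless vertices. Now (S1) and (5) prove part 1.

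If $D(T)=0$, then all $D(T_j)=0$ and $\langle d_T,d_T\rangle=1$. Each branch has a unique decoration, $Q'=Q_T$, and the moduli space is a point. This proves part 2.

For part 3, the equality $\deg P=D(T)$ forces $\deg P_j=D(T_j)$ for all $j$. This determines the $P_j$ by induction. Since $T$ is reduced, repeated branches then have degree $0$ or $1$, so $Q''=Q_T$. Thus the root can be decorated, and (5) equals $D(T)$. ∎

**Lemma 6.** *If $T$ is $\theta$-admissible and $D(T)\ge2$, then there is a $\theta$-admissible tree $T^+$ of class $2c(T)$ with $D(T^+)\ge2D(T)$.*

*Proof.* We induct on $T$. Put $\delta=1-\langle d_T,d_T\rangle\ge0$, and let $s$ be the number of branches with $D>0$. In both constructions below, the first admissibility condition holds with $t/2$ in place of $t$.

*Case 1: some branch $T_1$ has $D\ge2$.* Give $T^+$ the branch $T_1^+$ and two copies of every other branch of $T$.

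Let $M$ be a brick of dimension $d_T$. After choosing bases, the matrices of $M\oplus M$ define a representation of $Q_{T^+}$. Its endomorphisms are endomorphisms of $M\oplus M$ that are scalar at the vertex $T_1$. The algebra $\operatorname{End}(M\oplus M)=\mathrm{Mat}_2(\mathbb C)$ acts faithfully at that vertex, so the new representation is a brick. Finally,
$$1-\langle d_{T^+},d_{T^+}\rangle=4\delta+2s-2\ge2\delta,$$
which gives $D(T^+)\ge2D(T)$.

*Case 2: all branches have $D\le1$.* Then $D(T)=\delta+s$. Give $T^+$ two copies of every branch.

Add a loop to $Q_T$ at each of the $s$ vertices with $D=1$. By (S2) and (R2), the new quiver has canonically stable representations of dimension $d_T$. They form a family of dimension $D(T)$. For two nonisomorphic ones, $\operatorname{Hom}$ vanishes and $\dim\operatorname{Ext}^1=D(T)-1>0$. A nonsplit extension of them is a brick of dimension $2d_T$. By (S2), $d_{T^+}$ is a Schur root. Finally,
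$$D(T^+)=4D(T)-3\ge2D(T).\qquad∎$$

**Proof of the formula in Theorem A.** Suppose an admissible tree $T$ is not reduced. Then some vertex has two copies of a branch $U$ with $D(U)\ge2$. Replace them by $U^+$.

In the local quiver, this merges two vertices of dimension $1$ into one, keeping all their arrows. A brick remains a brick, and $\langle d,d\rangle$ drops by $1$. So $D$ strictly increases at this vertex. It was already positive there, so the local quivers at all its ancestors are unchanged. We obtain an admissible tree of the same class with larger $D$.

Fix $c\in C_\alpha$. A $\theta_c$-admissible tree of class $c$ with maximal $D$ is therefore reduced. By Lemma 5, it has a decoration $P$ with $w(P)=w(T)$. Since $w(P)\ge0$, all trees in $\mathcal T_\alpha$ have nonnegative weight. It also follows that those of weight zero are reduced.

Every decoration $P$ of a tree $T\in\mathcal T_\alpha$ satisfies $w(P)\ge w(T)\ge0$. By part 3 of Lemma 5, forgetting decorations is thus a bijection from decorated trees of weight zero to trees of weight zero. Setting $q=0$ in (4) and using (R1) completes the proof. ∎

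**Proof of membership in #P.** Sorting branches recursively gives each tree a unique encoding of polynomial length. It suffices to check admissibility and weight in polynomial time.

The classes and the numbers $D$ and $w$ are computed directly. At each internal vertex, regularity forces $t=-\theta(\beta)/\omega(\beta,c)$ for any branch class $\beta$ not proportional to $c$. We reject the tree if there is no such branch or the denominator vanishes. All the linear forms then take values in $\mathbb Q[\epsilon]$, with polynomially bounded degree and bit length. So the first admissibility condition can be checked in polynomial time. When it holds, the branch classes lie in a plane and the local quivers are acyclic.

For the Schur condition, (R2) reduces us to an indivisible $d$. Put $\zeta(e)=\langle d,e\rangle-\langle e,d\rangle$. A representation of dimension $d$ is $\zeta$-stable exactly when it is semistable for each of the forms
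$$e\mapsto|d|^2\zeta(e)\pm\big(|d|e_a-d_a|e|\big),\qquad a\text{ a vertex}.$$
Indeed, for $0<e<d$ the perturbation has absolute value at most $|d|^2$, and it is nonzero for some $a$.

Semistability of a general representation is a special case of moment cone membership. For acyclic quivers, Vergne and Walter [VW] show that this can be decided in time polynomial in the size of the quiver, the total dimension and the bit length of the weight. ∎

## 6. Proof of Theorem C

In this section $x_1,x_2$ commute, and $x^{(A,B)}=x_1^Ax_2^B$. We use the identities
$$\eta+1/\xi=r,\qquad \xi+1/\eta=s,\qquad \xi\eta\ge1.$$
Let $\nu(A,B)$ be the number of necklaces described in the theorem, and put $\mathcal Z=\prod_\alpha(1-x^\alpha)^{\nu(\alpha)}$.

**Step 1: a $2\times2$ determinant.** A *block* is a run $1^a$ or $2^b$, with weight $x_1^a$ or $x_2^b$. Call a transition $1^a\to2^b$ *steep* if $b>\xi a$. Call a transition $2^b\to1^a$ steep if $a>\eta b$. A *steep chain* is a sequence of blocks of alternating colours in which every transition is steep.

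Let $U_i$ and $V_i$ be the generating functions of steep chains ending in colour $i$, with an even and an odd number of blocks respectively. Include the empty chain in each $U_i$.

Let $J$ be the matrix indexed by blocks whose $(u,v)$ entry is the weight of $u$ if $u$ and $v$ have different colours, and $0$ otherwise. Let $S$ be the part of $J$ supported on steep transitions. The Euler product for a determinant over primitive closed walks gives
$$\mathcal Z=\det(1-J+S).$$
This is an identity of formal series, since only finitely many blocks matter in each degree.

Since $\xi\eta\ge1$, there are no steep cycles, and so $\det(1+S)=1$. Write $J=WC$. Here $W_{uj}$ is the weight of $u$ if its colour differs from $j$, and $C_{jv}=1$ if $v$ has colour $j$. All other entries are zero. Expanding $(1+S)^{-1}$ over steep chains gives
$$\mathcal Z=\det\big(1-C(1+S)^{-1}W\big)=\det\begin{pmatrix}U_2&-V_1\\-V_2&U_1\end{pmatrix}=U_1U_2-V_1V_2.\tag{6}$$

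**Step 2: reflection.** Fix the lengths $b_1,\dots,b_m$ of the colour 2 blocks of a steep chain, with $m\ge1$. The block between $b_k$ and $b_{k+1}$ can have any length $a$ with
$$\lfloor\eta b_k\rfloor<a<\lceil b_{k+1}/\xi\rceil.$$
Let $\mu$ be the total weight of these chains that begin and end in colour 2. Put $u=\lceil b_1/\xi\rceil$ and $v=\lfloor\eta b_m\rfloor$. An additional initial block must have $0<a<u$, and an additional final block must have $a>v$. Summing over all $(b_1,\dots,b_m)$ gives
$$V_2=\sum\mu,\qquad U_2=1+\sum\mu\,\frac{x_1-x_1^u}{1-x_1},$$
$$U_1=1+\sum\mu\,\frac{x_1^{v+1}}{1-x_1},\qquad V_1=\frac{x_1}{1-x_1}\Big(1+\sum\mu\,x_1^v\,\frac{x_1-x_1^u}{1-x_1}\Big).$$

The reflection $\sigma_1$ sends $x_1\mapsto x_1^{-1}$ and $x_2\mapsto x_1^rx_2$. Reverse each interval of allowed lengths $a$, and use $\lfloor\eta b\rfloor+\lceil b/\xi\rceil=rb$. This gives $\sigma_1\mu=x_1^{u+v}\mu$. Hence
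$$V_1=\frac{x_1}{1-x_1}\,\sigma_1U_2,\qquad U_1=\sigma_1U_2+\frac{\sigma_1V_2}{1-x_1}.$$
Put $G_i=U_i+V_i$ and $H_i=V_i/G_i$. Then
$$G_1=\frac{\sigma_1G_2}{1-x_1},\qquad H_1=x_1(1-\sigma_1H_2).\tag{7}$$
The same identities hold with the indices exchanged.

**Step 3: iteration.** The nonconstant monomials of $U_2$, $V_2$, $G_2$ and $H_2$ lie in the cone $B>\xi A$. The reflection $\sigma_1$ maps this cone into the cone $A>\eta B$ and strictly raises degrees, because $rB-A>\eta B>A$. The symmetric statement holds for $\sigma_2$. So the substitutions above are legitimate, and iterating (7) converges.

Let $\beta_1=(1,0)$, $\beta_2=\sigma_1(0,1)$, $\beta_3=\sigma_1\sigma_2(1,0)$, and so on. The iteration gives
$$G_1=\prod_{k\ge1}(1-x^{\beta_k})^{-1},\qquad H_1=\sum_{k\ge1}(-1)^{k-1}x^{\beta_1+\dots+\beta_k}.$$
The formulas for $G_2$ and $H_2$ involve the remaining positive real roots in the same way.

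We have $\beta_1+\dots+\beta_k=\rho-w\rho$, where $w=\sigma_1\sigma_2\cdots$ has length $k$. The Weyl–Kac denominator identity [K] therefore says
$$1-H_1-H_2=\prod_{\alpha>0}(1-x^\alpha)^{\operatorname{mult}\alpha}.$$
By (6),
$$\mathcal Z=G_1G_2\,(1-H_1-H_2)=\prod_{\alpha>0\text{ imaginary}}(1-x^\alpha)^{\operatorname{mult}\alpha}.$$
The exponents in such a product are unique, which proves Theorem C. ∎
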